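\documentclass[fleqn,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,tikz}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\newcommand{\abs}[1]{{\left\vert #1\right\vert}}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Stwo}{\mathbb S^2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof of the energy asymptotics for a spherical colloid in the Saturn ring regime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A spherical particle with radial anchoring, placed in a nematic liquid crystal under a strong external field, is surrounded by a thin boundary layer. Alama, Bronsard and Lamy computed the leading-order Landau-de Gennes energy of this layer in every cone, and deduced the mirror symmetry expected of a Saturn ring. We give a short, self-contained proof of their theorem. One comparison map covers the whole range of parameters. The sphere is cut into small cells, each cell receives its own one-dimensional profile, and the layer collapses along the cell boundaries, so that different profiles never have to be matched.
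\end{abstract}

\section{Introduction}

This note gives a simpler proof of the main result of Alama, Bronsard and Lamy \cite{abl} on a nematic liquid crystal surrounding a spherical particle in an external field. When the molecules stand perpendicular to the particle and are uniformly aligned far from it, a defect must form. It may be a point on the axis (the \emph{hedgehog}) or a circle in the equatorial plane (the \emph{Saturn ring}). Without a field, the ring is associated with small particles \cite{colloid}. Experiments \cite{guabbott} and simulations \cite{fukuda} show that a field can stabilize it around large ones too, and \cite{abl} supports this by computing the minimal energy to leading order.

The liquid crystal fills $\Omega=\{x\in\R^3\colon\abs x>1\}$ and is described by a map with values in the space $\mathcal S_0$ of traceless symmetric $3\times3$ matrices. For $v\in\R^3\setminus\{0\}$ we write
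\begin{equation*}
N(v)=\frac{v\otimes v}{\abs v^2}-\frac13I,\qquad \mathcal N=N(\Stwo).
\end{equation*}
The state preferred by the field is $Q_\infty=N(\mathbf e_3)$, the anchoring is $Q_b(\omega)=N(\omega)$ for $\omega\in\Stwo$, and the admissible maps form the class
\begin{equation*}
\mathcal H=\left\{Q\in Q_\infty+H^1(\Omega;\mathcal S_0)\colon Q=Q_b\text{ on }\partial\Omega\right\}.
\end{equation*}
The energy depends on a nematic length $\xi>0$ and a field length $\eta=\eta(\xi)>0$:
\begin{gather*}
E_\xi(Q;A)=\int_A\left[\frac12\abs{\nabla Q}^2+\frac1{\xi^2}f(Q)+\frac1{\eta^2}g(Q)\right]dx,\qquad E_\xi(Q)=E_\xi(Q;\Omega),\\
f(Q)=\frac29-\frac12\abs Q^2-\tr(Q^3)+\frac34\abs Q^4,\qquad g(Q)=\sqrt{\frac23}-\frac{Q_{33}}{\abs Q}.
\end{gather*}
We set $g(0)=0$; any other nonnegative value would do. As is well known, $f$ is nonnegative and vanishes exactly on $\mathcal N$. The function $g$ is nonnegative, bounded, and continuous away from $0$. For $Q=N(n)$ with $n\in\Stwo$,
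\begin{equation}\label{eq:gN}
g(Q)=\sqrt{3/2}\,(1-n_3^2),\qquad \abs{Q-Q_\infty}^2=2(1-n_3^2).
\end{equation}

Throughout the paper we work in the high field regime
\begin{equation}\label{eq:regime}
\eta\abs{\ln\xi}\to0,\qquad \frac\eta\xi\to\lambda\in(0,\infty]\qquad\text{as }\xi\to0.
\end{equation}
In particular $\eta\to0$. The first result of \cite{abl} says that minimizers divide their energy evenly between the two halves $\Omega_\pm=\Omega\cap\{\pm x_3>0\}$, as a Saturn ring does.

\begin{theorem}\label{t:sym}
Assume \eqref{eq:regime}, and let $Q_\xi$ be a minimizer of $E_\xi$ in $\mathcal H$. Then the ratio $E_\xi(Q_\xi;\Omega_+)/E_\xi(Q_\xi;\Omega_-)$ tends to $1$ as $\xi\to0$.
\end{theorem}

Behind this symmetry lies a one-dimensional problem on each ray. We call \emph{profile} any map $\gamma\in Q_\infty+H^1((0,\infty);\mathcal S_0)$, and define for $\lambda\in(0,\infty]$
\begin{gather*}
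F_\lambda(\gamma)=\int_0^\infty\left[\frac12\abs{\dot\gamma}^2+\lambda^2f(\gamma)+g(\gamma)\right]dt,\\
D_\lambda(Q_0)=\inf\left\{F_\lambda(\gamma)\colon\gamma\text{ is a profile and }\gamma(0)=Q_0\right\}.
\end{gather*}
Here $\infty\cdot0=0$, so a profile with $F_\infty(\gamma)<\infty$ stays in $\mathcal N$. Let $d\omega$ be the surface measure on $\Stwo$, and let $\mathcal C(U)=\{r\omega\colon r>1,\ \omega\in U\}$ for $U\subset\Stwo$. The main theorem of \cite{abl} is the following.

\begin{theorem}\label{t:asympt}
Assume \eqref{eq:regime}, and let $Q_\xi$ be a minimizer of $E_\xi$ in $\mathcal H$. Then every measurable $U\subset\Stwo$ satisfies
\begin{equation*}
E_\xi(Q_\xi;\mathcal C(U))=\frac1\eta\int_UD_\lambda(Q_b(\omega))\,d\omega+o\left(\frac1\eta\right)\qquad\text{as }\xi\to0,
\end{equation*}
and the remainder is uniform in $U$.
\end{theorem}

The difficulty is in the upper bound, where profiles chosen on different rays have to be assembled into an $H^1$ map. In \cite{abl} this takes two constructions. For $\lambda<\infty$, finitely many profiles are selected and then mollified in the polar angle. For $\lambda=\infty$, averaging would leave $\mathcal N$. The optimal profiles are instead computed explicitly, and their jump at the equator is repaired by interpolating angles in several regions and inserting a Ginzburg-Landau vortex. Bronsard, Louizos and Stantejsky keep this division into cases for tangential anchoring on a sphere \cite{bls1}, and use the explicit profiles for other shapes when $\lambda=\infty$ \cite{bls2}. Alouges, Chambolle and Stantejsky \cite{acs1,acs2} treat the critical regime $\eta\abs{\ln\xi}\to\beta\in(0,\infty)$, where line defects contribute to the limit energy and a finer analysis is needed.

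Our starting point is that, under \eqref{eq:regime}, \emph{any} fixed network of line defects is negligible: it costs $O(\abs{\ln\xi})=o(1/\eta)$. So there is no need to find the right defect. We cut the sphere into small cells and use one almost optimal profile in each. Near a cell boundary we run the same profile faster, by letting the thickness of the layer decrease like the distance to that boundary. Neighboring cells are then separated by the constant state $Q_\infty$, except in a tiny core. A change of speed does not change the values of a profile, so the constraint present for $\lambda=\infty$ is automatically respected outside the core. The argument needs no axial symmetry, optimal profile, decay estimate, mollification or vortex energy bound.

The lower bound below is essentially that of \cite{abl}, and the idea of using finitely many profiles comes from their case $\lambda<\infty$. Letting a layer shrink linearly towards its edge is a device borrowed from dipole constructions, see Brezis, Coron and Lieb \cite{bcl} and Alberti, Baldo and Orlandi \cite{abo}. What we add is its use to decouple the cells. Our comparison map is not meant to resemble a minimizer. It does not give the finer remainder $O(\abs{\ln\xi})$ of the upper bound obtained in \cite{abl} for $\lambda=\infty$, which is not part of the theorems above.

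The lower bound occupies \S~\ref{s:low} and the upper bound \S~\ref{s:up}. Both theorems are deduced in \S~\ref{s:proof}.

\section{Lower bound}\label{s:low}

For $Q\in\mathcal H$, the energy carried by the ray through $\omega\in\Stwo$ is
\begin{equation*}
e_\xi[Q](\omega)=\int_1^\infty\left[\frac12\abs{\nabla Q}^2+\frac1{\xi^2}f(Q)+\frac1{\eta^2}g(Q)\right](r\omega)\,r^2\,dr,
\end{equation*}
so that $E_\xi(Q;\mathcal C(U))=\int_Ue_\xi[Q]\,d\omega$.

\begin{proposition}\label{p:low}
Every $Q\in\mathcal H$ satisfies $\eta\,e_\xi[Q]\geq D_{\eta/\xi}(Q_b)$ a.e.\ on $\Stwo$. Moreover $D_{\eta/\xi}(Q_b)\to D_\lambda(Q_b)$ in $L^1(\Stwo)$ as $\xi\to0$.
\end{proposition}

\begin{proof}
For a.e.\ $\omega$, the map $\gamma(t)=Q((1+\eta t)\omega)$ is a profile starting at $Q_b(\omega)$. Discarding the angular derivatives and using $r^2\geq1$ gives $\eta\,e_\xi[Q](\omega)\geq F_{\eta/\xi}(\gamma)$, which proves the inequality. The convergence follows from Lemma~\ref{l:D} below and dominated convergence.
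\end{proof}

Nearby points of $\mathcal N$ can be joined cheaply. Let $a,b\in\Stwo$ with $a\cdot b\geq0$, let $\ell>0$ with $\ell\geq\abs{a-b}$, and consider the arc
\begin{equation}\label{eq:arc}
\sigma(t)=N\Big(a+\frac t\ell(b-a)\Big),\qquad 0\leq t\leq\ell.
\end{equation}
The argument of $N$ has speed at most $1$ and norm at least $1/\sqrt2$, so $\dot\sigma$ is bounded by an absolute constant. Since $f(\sigma)=0$ and $g$ is bounded, there is an absolute constant $C_0$ such that
\begin{equation}\label{eq:arccost}
\int_0^\ell\left[\frac12\abs{\dot\sigma}^2+\lambda^2f(\sigma)+g(\sigma)\right]dt\leq C_0\ell\qquad\text{for all }\lambda\in(0,\infty].
\end{equation}

\begin{lemma}\label{l:D}
Let $\lambda\in(0,\infty]$ and $a,b\in\Stwo$. Then
\begin{enumerate}
\item[(i)] $D_\lambda(N(a))\leq2C_0$ and $\abs{D_\lambda(N(a))-D_\lambda(N(b))}\leq C_0\abs{a-b}$;
\item[(ii)] $D_\mu(N(a))\to D_\lambda(N(a))$ as $\mu\to\lambda$.
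\end{enumerate}
\end{lemma}

\begin{proof}
(i) If $a\cdot b<0$ we replace $b$ by $-b$, which preserves $N(b)$ and decreases $\abs{a-b}$. Placing the arc \eqref{eq:arc}, with $\ell=\abs{a-b}$, in front of any profile starting at $N(b)$ gives $D_\lambda(N(a))\leq D_\lambda(N(b))+C_0\abs{a-b}$. Both claims follow, since $D_\lambda(N(\mathbf e_3))=0$.

(ii) For $\lambda<\infty$ it suffices to note that $F_\mu$ lies between $F_\lambda$ and $(\mu/\lambda)^2F_\lambda$. Let $\lambda=\infty$. As $\mu\to\infty$, $D_\mu(N(a))$ increases to a limit $L\leq D_\infty(N(a))$. For $m\in\mathbb N$, choose a profile $\gamma_m$ starting at $N(a)$ with $F_m(\gamma_m)\leq L+1/m$. The derivatives $\dot\gamma_m$ are bounded in $L^2$, so along a subsequence $\gamma_m\to\gamma$ locally uniformly and $\dot\gamma_m\rightharpoonup\dot\gamma$ in $L^2$. Since $\int f(\gamma_m)\leq(L+1)/m^2$, the limit takes values in $\mathcal N$, and hence $g(\gamma_m)\to g(\gamma)$ pointwise. Weak lower semicontinuity and Fatou's lemma give
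\begin{equation*}
\int_0^\infty\left[\frac12\abs{\dot\gamma}^2+g(\gamma)\right]dt\leq L.
\end{equation*}
By \eqref{eq:gN} we have $\gamma-Q_\infty\in L^2$. Thus $\gamma$ is a profile and $D_\infty(N(a))\leq L$.
\end{proof}

\section{Upper bound}\label{s:up}

\begin{proposition}\label{p:up}
Under assumption \eqref{eq:regime},
\begin{equation*}
\limsup_{\xi\to0}\ \eta\inf_{\mathcal H}E_\xi\leq\int_{\Stwo}D_\lambda(Q_b)\,d\omega.
\end{equation*}
\end{proposition}

\begin{proof}
Fix an integer $k\geq2$ and put $\delta=2/k$. The constants $C$ may depend on $k$, $\lambda$ and the profiles chosen in Step~1, but not on $\xi$ or $\omega$. We take $\xi$ so small that $\eta\leq1$ and, if $\lambda<\infty$, $\eta\leq2\lambda\xi$.

\medskip
\noindent\textsl{Step 1: one profile per cell.}
The open cubes of the grid of side $1/k$ cut out on $\Stwo$ finitely many nonempty cells $V_i$, of diameter at most $\delta\leq1$. The cells cover $\Stwo$ except for a finite union of circles, which is the zero set of the $1$-Lipschitz function
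\begin{equation*}
\rho(\omega)=\min_{j=1,2,3}\dist\big(\omega_j,\tfrac1k\mathbb Z\big).
\end{equation*}
Pick a point $a_i\in V_i$. By Lemma~\ref{l:cut} below, there is a profile $\gamma_i$ which starts at $N(a_i)$, equals $Q_\infty$ for large $t$, and satisfies $F_\lambda(\gamma_i)\leq D_\lambda(N(a_i))+\delta$. For $\omega\in V_i$ we reach its starting point along an arc:
\begin{equation*}
\gamma(t,\omega)=\begin{cases}
N\big(\omega+\frac t\delta(a_i-\omega)\big)&\text{if }0\leq t\leq\delta,\\
\gamma_i(t-\delta)&\text{if }t\geq\delta.
\end{cases}
\end{equation*}
By \eqref{eq:arccost} and Lemma~\ref{l:D}(i),
\begin{equation}\label{eq:almost}
F_\lambda(\gamma(\cdot,\omega))\leq D_\lambda(Q_b(\omega))+(2C_0+1)\delta.
\end{equation}
As there are finitely many cells, there is $T\geq1$ such that $\gamma=Q_\infty$ for $t\geq T$, and inside the cells
\begin{equation}\label{eq:bounds}
\abs\gamma+\abs{\nabla_\omega\gamma}\leq C,\qquad\int_0^T\abs{\partial_t\gamma}^2dt\leq C.
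\end{equation}
If $\lambda=\infty$, then also $f(\gamma)\equiv0$.

\medskip
\noindent\textsl{Step 2: the comparison map.}
With $\e=\min(\xi,\eta)$, define a thickness $h$ and a cut-off $s$ on $\Stwo$ by
\begin{equation*}
h=\min\big(\eta,\max(\rho,\e)\big),\qquad s=\min(1,\rho/\e).
\end{equation*}
Let $\beta(t,\omega)=Q_\infty+(1-t)_+(Q_b(\omega)-Q_\infty)$, and set
\begin{equation*}
P=s\gamma+(1-s)\beta,\qquad Q(r\omega)=P\Big(\frac{r-1}{h(\omega)},\omega\Big).
\end{equation*}
Thus $P=\gamma$ outside the core $\{\rho<\e\}$, and $h=\e$ inside it; see Figure~\ref{fig}. The only jumps of $\gamma$ occur on $\{\rho=0\}$, where the Lipschitz function $s$ vanishes. So by \eqref{eq:bounds}, $P$ is bounded and belongs to $H^1((0,T)\times\Stwo)$. It equals $Q_b$ for $t=0$ and $Q_\infty$ for $t\geq T$. Since $h$ is Lipschitz and $h\geq\e$, the change of variables $r=1+h(\omega)t$ is bi-Lipschitz for bounded $t$. Hence $Q\in\mathcal H$.

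\begin{figure}[h]
\centering
\begin{tikzpicture}
\fill[gray!20] (0,0)--(0,1.2)--(1.4,1.2)--(2.35,.15)--(2.65,.15)--(3.6,1.2)--(6.4,1.2)--(7.35,.15)--(7.65,.15)--(8.6,1.2)--(10,1.2)--(10,0)--cycle;
\draw (0,1.2)--(1.4,1.2)--(2.35,.15)--(2.65,.15)--(3.6,1.2)--(6.4,1.2)--(7.35,.15)--(7.65,.15)--(8.6,1.2)--(10,1.2);
\draw[thick] (0,0)--(10,0);
\fill (2.5,0) circle (2pt) node[below] {$\rho=0$};
\fill (7.5,0) circle (2pt) node[below] {$\rho=0$};
\draw (5,0) node[below] {$V_i$};
\draw (5,.6) node {$\gamma$};
\draw (2.5,1.2) node {$Q_\infty$};
\draw (7.5,1.2) node {$Q_\infty$};
\draw[<->] (10.3,0)--(10.3,1.2) node[midway,right] {$T\eta$};
\end{tikzpicture}
\caption{A section of the layer $1<r<1+Th(\omega)$, with the sphere drawn flat.}\label{fig}
\end{figure}

\medskip
\noindent\textsl{Step 3: the energy.}
Writing $r=1+ht$, the chain rule gives for a.e.\ $\omega$
\begin{equation}\label{eq:ray}
\begin{aligned}
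e_\xi[Q]=\int_0^T\bigg[&\frac{\abs{\partial_tP}^2}{2h^2}+\frac1{2r^2}\Big|\nabla_\omega P-\frac th\,\partial_tP\otimes\nabla_\omega h\Big|^2\\
&+\frac{f(P)}{\xi^2}+\frac{g(P)}{\eta^2}\bigg]\,r^2h\,dt.
\end{aligned}
\end{equation}

On the open set $\{\rho>\eta\}$ we have $h=\eta$ and $P=\gamma$, so
\begin{equation}\label{eq:good}
\eta\,e_\xi[Q]\leq(1+\eta T)^2F_{\eta/\xi}(\gamma(\cdot,\omega))+C\eta^2=F_\lambda(\gamma(\cdot,\omega))+o(1),
\end{equation}
uniformly in $\omega$. The last equality holds because $\int_0^Tf(\gamma)\,dt$ is bounded, and is zero when $\lambda=\infty$.

On $\{\rho\leq\eta\}$ we have $h=\max(\rho,\e)$, and we claim that
\begin{equation*}
\abs{\nabla_\omega P}^2+\frac{f(P)}{\xi^2}+\frac{g(P)}{\eta^2}\leq\frac C{h^2}.
\end{equation*}
For the first term, use \eqref{eq:bounds} and $h\leq1$, and note that $\nabla_\omega s$ is nonzero only in the core, where $\abs{\nabla_\omega s}\leq1/\e=1/h$. For the third, use $h\leq\eta$. For the second, $f(P)$ is bounded and $h\leq C\xi$ wherever $f(P)\neq0$. Indeed, if $\lambda<\infty$ then $h\leq\eta\leq2\lambda\xi$ everywhere, and if $\lambda=\infty$ then $f(P)=0$ outside the core, while $h=\e\leq\xi$ inside. This proves the claim. Since $\abs{\nabla_\omega h}\leq1$, $r\leq1+T$ and $\int_0^T\abs{\partial_tP}^2dt\leq C$, formula \eqref{eq:ray} now yields
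\begin{equation}\label{eq:bad}
e_\xi[Q]\leq\frac Ch=\frac C{\max(\rho,\e)}\qquad\text{a.e.\ on }\{\rho\leq\eta\}.
\end{equation}
Each coordinate $\omega_j$ maps $d\omega$ to $2\pi$ times the Lebesgue measure on $[-1,1]$. Therefore
\begin{equation*}
\int_{\Stwo}\frac{d\omega}{\max(\rho,\e)}\leq6\pi\int_{-1}^1\frac{du}{\max(\dist(u,\frac1k\mathbb Z),\e)}\leq24\pi k\,(1+\abs{\ln\e}).
\end{equation*}
Combining this with \eqref{eq:almost}, \eqref{eq:good} and \eqref{eq:bad}, we obtain
\begin{equation*}
\eta E_\xi(Q)\leq\int_{\Stwo}D_\lambda(Q_b)\,d\omega+4\pi(2C_0+1)\delta+C\eta(1+\abs{\ln\e})+o(1).
\end{equation*}
By \eqref{eq:regime}, $\eta\abs{\ln\e}\leq\eta\abs{\ln\xi}+\eta\abs{\ln\eta}\to0$. It remains to let $\xi\to0$ and then $k\to\infty$.
\end{proof}

\begin{lemma}\label{l:cut}
For $Q_0\in\mathcal N$ and $\lambda\in(0,\infty]$, the infimum $D_\lambda(Q_0)$ is unchanged if it is taken over the profiles equal to $Q_\infty$ for large $t$.
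\end{lemma}

\begin{proof}
Let $\gamma$ be a profile with $F_\lambda(\gamma)<\infty$. Since $\gamma-Q_\infty\in H^1(0,\infty)$, the distance $\ell=\abs{\gamma(\tau)-Q_\infty}$ tends to $0$ as $\tau\to\infty$. Stop $\gamma$ at a large time $\tau$, join $\gamma(\tau)$ to $Q_\infty$ in time $\ell$, and stay at $Q_\infty$ afterwards. If $\lambda<\infty$, the straight segment does this at cost $O(\ell)$. If $\lambda=\infty$, write $\gamma(\tau)=N(a)$ with $a\in\Stwo$ and $a_3\geq0$. Then $\abs{a-\mathbf e_3}^2=2(1-a_3)\leq\ell^2$ by \eqref{eq:gN}, so the arc \eqref{eq:arc} does it at cost at most $C_0\ell$.
\end{proof}

\section{Proving Theorems~\ref{t:asympt} and \ref{t:sym}}\label{s:proof}

\begin{proof}[Proof of Theorem~\ref{t:asympt}]
By Proposition~\ref{p:low}, the function $\eta\,e_\xi[Q_\xi]-D_{\eta/\xi}(Q_b)$ is nonnegative. Its integral is
\begin{equation*}
\eta\inf_{\mathcal H}E_\xi-\int_{\Stwo}D_{\eta/\xi}(Q_b)\,d\omega,
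\end{equation*}
whose upper limit is at most $0$ by Propositions~\ref{p:low} and \ref{p:up}. So this function tends to $0$ in $L^1(\Stwo)$, and consequently $\eta\,e_\xi[Q_\xi]\to D_\lambda(Q_b)$ in $L^1(\Stwo)$. Integrating over $U$ proves the theorem, uniformly in $U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:sym}]
Let $R=\operatorname{diag}(1,1,-1)$. The isometry $Q\mapsto RQR$ preserves $f$, $g$ and $Q_\infty$, and sends $Q_b(\omega)$ to $Q_b(R\omega)$. Hence $D_\lambda(Q_b)$ has the same integral over both hemispheres. By Theorem~\ref{t:asympt}, it suffices to check that this integral is positive. If $Q_0\in\mathcal N\setminus\{Q_\infty\}$, then $g\geq c>0$ on a ball of some radius $\ell>0$ around $Q_0$. A profile starting at $Q_0$ must leave this ball, and until it does we have $\frac12\abs{\dot\gamma}^2+g(\gamma)\geq\sqrt{2c}\,\abs{\dot\gamma}$. Thus $D_\lambda(Q_0)\geq\sqrt{2c}\,\ell>0$.
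\end{proof}

\begin{remark}
The value of $D_\infty$ was not needed above. It is found in \cite[Lemma~3.4]{abl} by the following computation. Write a profile in $\mathcal N$ as $N(n)$ with $n\in H^1_{loc}([0,\infty);\Stwo)$, and let $\kappa=\sqrt[4]{24}$. The integrand of $F_\infty$ is $\abs{\dot n}^2+\frac{\kappa^2}4(1-n_3^2)\geq\kappa\abs{\dot n_3}$, with equality when $n$ follows a meridian to a nearest pole at speed $\frac\kappa2\sqrt{1-n_3^2}$. Hence $D_\infty(Q_b(\omega))=\kappa(1-\abs{\omega_3})$, and $\eta E_\xi(Q_\xi)\to2\pi\kappa$ when $\lambda=\infty$.
\end{remark}

\end{document}
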